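\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper, right=20mm, left=20mm, top=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ind}{ind}

\title[Completely reducible tensor products]{Completely reducible tensor products over simple algebraic groups and finite groups of Lie type}
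\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group of simply connected type in characteristic $p>0$, with highest root $\alpha_0$. Suppose that $p$ is odd, and that $p\neq 3$ in type $\mathrm{G}_2$. We prove that if a tensor product $L(\lambda)\otimes L(\mu)$ of $p$-restricted simple modules is completely reducible, then $\langle\lambda,\alpha_0^\vee\rangle$ or $\langle\mu,\alpha_0^\vee\rangle$ is at most $(p-1)/2$. This bound is sharp. In every characteristic, we prove that a tensor product of two simple modules for a finite group of Lie type $G^\sigma$ is completely reducible if and only if it is completely reducible for $G$. For odd $p$, this theorem and Gruber's reduction to $p$-restricted weights hold for any number of factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of simply connected type over an algebraically closed field $k$ of characteristic $p>0$, and denote by $L(\lambda)$ the simple $G$-module of highest weight $\lambda\in X^+$. A tensor product $L(\lambda)\otimes L(\mu)$ is usually not completely reducible, and J.~Gruber \cite{Gruber} proved three general theorems about the cases where it is. If $\lambda$ and $\mu$ are $p$-restricted, then complete reducibility forces all composition factors to be $p$-restricted, and it can be tested on the Frobenius kernel $G_1$. For arbitrary weights, it can be tested one $p$-adic digit at a time. We strengthen all three theorems.

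We begin by showing that one of the two factors must be small. Let $\alpha_0$ be the highest root.

\begin{thmalph}\label{thm:A}
Suppose that $p>2$, and that $p>3$ if $G$ is of type $\mathrm{G}_2$. Let $\lambda,\mu\in X^+$ be $p$-restricted. If $L(\lambda)\otimes L(\mu)$ is completely reducible then
\[ \min\big\{\langle\lambda,\alpha_0^\vee\rangle,\ \langle\mu,\alpha_0^\vee\rangle\big\}\leq\frac{p-1}{2}. \]
\end{thmalph}

The bound is attained in type $\mathrm{A}_n$ for all $n$ and all odd $p$. In every type other than $\mathrm{G}_2$ it is optimal up to an additive constant, and neither assumption on $p$ can be dropped; see Remark~\ref{rem:sharp}.

Next, let $\sigma$ be any Steinberg endomorphism of $G$, with finite group of fixed points $G^\sigma$ and scheme-theoretic kernel $G_\sigma$. The simple modules for either group are the restrictions of the $L(\lambda)$ with $\lambda$ in the set $X_\sigma$ of $\sigma$-restricted weights.

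\begin{thmalph}\label{thm:B}
Let $\lambda_1,\ldots,\lambda_m\in X_\sigma$, and suppose that $m=2$ or that $p$ is odd. The following are equivalent for $M=L(\lambda_1)\otimes\cdots\otimes L(\lambda_m)$:
\begin{enumerate}
\item $M$ is completely reducible as a $G$-module;
\item $M$ is completely reducible as a $G_\sigma$-module;
\item $M$ is completely reducible as a $G^\sigma$-module.
\end{enumerate}
If they hold, then all $G$-composition factors of $M$ have highest weight in $X_\sigma$, and the three groups have the same submodules in $M$.
\end{thmalph}

No bound on the size of the field is needed, and the twisted groups are included, as are those of Suzuki and Ree. The reduction to $p$-restricted weights also extends to more factors.

\begin{thmalph}\label{thm:C}
Let $\lambda_1,\ldots,\lambda_m\in X^+$, and suppose that $m=2$ or that $p$ is odd. Write $\lambda_j=\sum_i p^i\lambda_{j,i}$ with all $\lambda_{j,i}$ $p$-restricted. Then $\bigotimes_j L(\lambda_j)$ is completely reducible if and only if $\bigotimes_j L(\lambda_{j,i})$ is completely reducible for every $i$.
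\end{thmalph}

Theorems \ref{thm:B} and \ref{thm:C} are false for $p=2$ and $m=3$. For odd $p$, the obvious induction on $m$ is not available, since $L^{\otimes3}$ can be completely reducible when $L^{\otimes2}$ is not; see Remark~\ref{rem:many}.

The closest earlier work is \cite{Gruber}. For $m=2$, it contains Theorem~\ref{thm:C} and, when $G_\sigma=G_1$, the parts of Theorem~\ref{thm:B} that do not involve $G^\sigma$. In type $\mathrm{G}_2$ with $p>3$, the minimum in Theorem~\ref{thm:A} is shown to be less than $p$ in \cite[Lemma 6.1]{Gruber}. J.~Brundan and A.~Kleshchev \cite[Theorem B]{BKsocle} proved that $L(\lambda)\otimes L(\mu)$ has $p$-restricted socle whenever this minimum is less than $p$. Theorem~\ref{thm:A} shows that their hypothesis is automatic for completely reducible tensor products, so it implies Gruber's first theorem for the primes considered. Classifications are known when one factor is the natural module in type $\mathrm{A}_n$ \cite{BKtranslation}, for some groups in characteristics $2$ and $3$ \cite{Gruber}, and for $\SL_3(k)$ and $\mathrm{Sp}_4(k)$ by Gruber and G.~Mancini \cite{GM}, who also give a sufficient condition in all types. We do not obtain a general classification, and we prove no analogue of Theorem~\ref{thm:A} for $p=2$.

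Theorem~\ref{thm:A} comes from the Casimir element $C$. A completely reducible module is annihilated by $C^p-C$, and in the restricted enveloping algebra this element has degree $p+1$ rather than $2p$. As a result, one weight component of its coproduct is a single pure tensor. For Theorem~\ref{thm:B}, we use Gruber's method of raising maximal vectors to find a non-split subquotient whose weights are tightly bounded. A filtration of $\ind_{G^\sigma}^Gk$, which goes back to C.~Bendel, D.~Nakano and C.~Pillen, then shows that it remains non-split over $G^\sigma$. Our proofs do not rely on the theorems of \cite{Gruber} or on computer calculations.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:casimir} contains the proof of Theorem~\ref{thm:A}. The non-split subquotients are constructed in Section~\ref{sec:maximal}. Finite groups are treated in Section~\ref{sec:finite}, except for five small groups that are left to Section~\ref{sec:small}. Theorems~\ref{thm:B} and~\ref{thm:C} are deduced in Section~\ref{sec:reduction}.

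\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Our general reference is \cite{Jantzen}. Fix a maximal torus $T$ of $G$, with character group $X$, root system $\Phi$ and base $\Delta=\{\alpha_1,\ldots,\alpha_n\}$ in Bourbaki's numbering. The fundamental weights are $\omega_1,\ldots,\omega_n$, their sum is $\rho$, the Coxeter number is $h$, and $X_1$ is the set of $p$-restricted weights. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of positive roots. The invariant inner product is scaled so that $d_\beta=\langle\beta,\beta\rangle/2$ equals $1$ for short roots $\beta$. If there is only one root length, every root counts as long and as short.

The unipotent subgroups belonging to $\Phi^+$ and $-\Phi^+$ are $U$ and $U^-$, and $F$ is the Frobenius endomorphism. The Lie algebra $\g$ of $G$ has Chevalley generators $X_\beta$ and $H_\beta$, and $X_{\beta,r}$ is the $r$-th divided power of $X_\beta$. A \emph{maximal vector} is a non-zero weight vector fixed by $U$, and $v_\lambda$ is a maximal vector of $L(\lambda)$. We write $\nabla(\lambda)$ for the induced module and $\Delta(\lambda)$ for the Weyl module. Contravariant duality exchanges these two modules and fixes all tensor products of simple modules. All modules except $\ind_{G^\sigma}^Gk$ are finite-dimensional.

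For $J\subseteq\Delta$, let $L_J$ be the derived group of the corresponding Levi subgroup. The \emph{truncation} of $M=\bigotimes_jL(\lambda_j)$ to $L_J$ is the sum of the weight spaces of $M$ for the weights in $\sum_j\lambda_j-\Z J$. It is the tensor product of the simple $L_J$-modules whose highest weights are the restrictions of the $\lambda_j$. It is fixed by the unipotent radical of the parabolic subgroup $L_JTU$, and its composition factors correspond to those of $M$ with highest weight in $\sum_j\lambda_j-\Z J$; see \cite[II.2.11]{Jantzen}.

\subsection{Isogenies and layers}

Call $(G,p)$ \emph{special} if $p=2$ and $G$ is of type $\mathrm{B}_n$, $\mathrm{C}_n$ ($n\geq2$) or $\mathrm{F}_4$, or if $p=3$ and $G$ is of type $\mathrm{G}_2$. In this case, let $\pi\colon G\to G'$ be the special isogeny onto the simply connected group with the dual root system \cite[Section 7.1]{CGP}, and let $\Psi$ be the set of short roots. The composite $G\to G'\to G''=G$ is $F$. If $(G,p)$ is not special, put $G'=G$, $\pi=F$ and $\Psi=\Phi$.

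In both cases $K=\ker\pi$ has height one. Its Lie algebra $\n$ is the $G$-submodule of $\g$ spanned by the $X_\beta$ and $H_\beta$ with $\beta\in\Psi$, and $K$-modules are modules for the restricted enveloping algebra $u(\n)$. Put $\Psi^+=\Psi\cap\Phi^+$, and let $\psi$ be the highest root in $\Psi$.

\begin{Remark}\label{rem:belowpsi}
A non-zero dominant weight $\xi<\psi$ exists only if $\Psi=\Phi$ has two root lengths. In that case $\xi$ is the highest short root, which is a fundamental weight.
\end{Remark}

Define
\[ Y=Y(G)=\{\lambda\in X_1\mid \langle\lambda,\alpha^\vee\rangle=0\text{ for all }\alpha\in\Delta\setminus\Psi\}, \]
and call a $G$-module \emph{basic} if it is a direct sum of modules $L(\nu)$ with $\nu\in Y$. Every $\lambda\in X^+$ is uniquely of the form $\nu+\pi^*\lambda'$ with $\nu\in Y$ and $\lambda'$ dominant for $G'$. By Steinberg's tensor product theorems \cite[Theorems 1.1 and 11.1]{Steinberg},
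\begin{equation}\label{eq:steinberg}
L(\lambda)\cong L(\nu)\otimes L(\lambda')^\pi,
\end{equation}
where $E^\pi$ is the pullback of a $G'$-module $E$. The next lemma is due to Curtis and Steinberg.

\begin{Lemma}\label{lem:K}
\begin{enumerate}
\item The $L(\nu)$ with $\nu\in Y$ are pairwise non-isomorphic simple $K$-modules. The vectors in $L(\nu)$ killed by all $X_\beta$ with $\beta\in\Psi^+$ are the multiples of $v_\nu$.
\item Let $\nu\in Y$, let $E$ be a $G'$-module and let $H'$ be a closed subgroup scheme of $G'$. The $\pi^{-1}(H')$-submodules of $L(\nu)\otimes E^\pi$ are the subspaces $L(\nu)\otimes E_1$ with $E_1$ an $H'$-submodule of $E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The space $u(\n)v_\nu$ is stable under every $g\in G$ with $gv_\nu\in u(\n)v_\nu$. This applies to $TU$ and, as $\nu\in Y$, to the root subgroups of the negative simple roots. So $u(\n)v_\nu=L(\nu)$, whence $L(\nu)=kv_\nu+\sum_{\beta\in\Psi^+}X_{-\beta}L(\nu)$. Contravariant duality gives the second claim of (1). Consequently, every non-zero $K$-submodule contains $v_\nu$, and $\nu$ is determined by the action of the $H_\alpha$ with $\alpha\in\Delta\cap\Psi$ on $v_\nu$. Part (2) follows from (1), because $K$ acts trivially on $E^\pi$.
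\end{proof}

Put $G^0=G$ and $G^{i+1}=(G^i)'$, and let $\pi_i\colon G\to G^i$ be the composite isogeny. Every $\lambda\in X^+$ has a unique expansion $\lambda=\sum_i\pi_i^*\lambda^i$ with $\lambda^i\in Y(G^i)$. By \eqref{eq:steinberg}, the module $M=\bigotimes_jL(\lambda_j)$ factors as
\begin{equation}\label{eq:layers}
M\cong\bigotimes_{i\geq0}M_i^{\pi_i},\qquad\text{where}\qquad M_i=\bigotimes_jL(\lambda_j^i).
\end{equation}
We call the $G^i$-modules $M_i$ the \emph{layers} of $M$. We say that $M$ is \emph{carry-free} if $\sum_j\lambda_j^i\in Y(G^i)$ for all $i$. Equivalently, for each $\alpha\in\Delta$, no carry occurs when the numbers $\langle\lambda_j,\alpha^\vee\rangle$ are added in base $p$.

\subsection{Finite groups of Lie type}

We recall some standard facts; see \cite{Steinberg} and \cite[Section 2]{BNPPSS}. Up to conjugacy, a Steinberg endomorphism $\sigma$ is either $F^r$ composed with a possibly trivial graph automorphism, or an odd power of $\pi$ in the special cases $\mathrm{B}_2$, $\mathrm{F}_4$ and $\mathrm{G}_2$, where $G'$ is identified with $G$. Thus $\sigma$ is $\pi_s$ followed by an isomorphism, for some $s\geq1$, and
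\[ G_\sigma=\ker\pi_s,\qquad X_\sigma=\{\lambda\in X^+\mid\lambda^i=0\text{ for all }i\geq s\}. \]
We write $\Gamma=G^\sigma$. The $L(\lambda)$ with $\lambda\in X_\sigma$ restrict to a complete list of non-isomorphic simple modules for $\Gamma$, and also for $G_\sigma$. The Steinberg module $\St$ of $\Gamma$ is simple, self-dual and projective.

\begin{Remark}\label{rem:rotate}
Write $\sigma=\sigma'\circ\pi_i$ with $0\leq i<s$. Then $\pi_i\circ\sigma'$ is a Steinberg endomorphism of $G^i$, and $\pi_i$ identifies $\Gamma$ with its group of fixed points. Under this identification, a tensor product of simple $\Gamma$-modules with layers $M_0,\ldots,M_{s-1}$ becomes one with layers $M_i,\ldots,M_{s-1},M_0,\ldots,M_{i-1}$, up to graph automorphisms. So any layer can be moved to position $0$.
\end{Remark}

We need the following results from \cite{Smith,Cabanes} and \cite[Section 3]{BNPPSS}, respectively.

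\begin{Theorem}[Smith, Cabanes]\label{thm:smith}
Let $P\supseteq TU$ be a $\sigma$-stable parabolic subgroup, with unipotent radical $R$ and Levi factor $L\supseteq T$. The $R^\sigma$-fixed points of a simple $k\Gamma$-module form a simple $kL^\sigma$-module. In particular, $L(\lambda)^{U^\sigma}=kv_\lambda$ for $\lambda\in X_\sigma$.
\end{Theorem}

\begin{Theorem}[Bendel--Nakano--Parshall--Pillen--Scott--Stewart]\label{thm:filtration}
The $G$-module $\ind_\Gamma^Gk$ has an ascending filtration with sections $\Delta(\gamma)^*\otimes\nabla(\gamma)^\sigma$, one for each $\gamma\in X^+$. Here $\nabla(\gamma)^\sigma$ is the pullback along $\sigma$.
\end{Theorem}

\section{The \texorpdfstring{$p$}{p}-th power of the Casimir element}\label{sec:casimir}

In this section $p>2$, and $p>3$ if $G$ is of type $\mathrm{G}_2$. We fix a long simple root $\alpha$ and put $\ell=(p+1)/2$. Then $2d_\alpha\neq0$ in $k$ and $2\leq\ell<p$.

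Since $\g$ may have no non-degenerate invariant form, we enlarge it. Let $\hat\g$ be the semidirect product of $\g$ with the Lie algebra of the adjoint torus $T/Z(G)$. The latter has a basis $D_1,\ldots,D_n$ dual to $\Delta$, with $D_i^{[p]}=D_i$. Suppose that the weights of a $G$-module lie in $\Lambda+\Z\Phi$, for a chosen weight $\Lambda$. We make it a module for $A=u(\hat\g)$ by letting $D_i$ act as $t_i$ on the weight space of weight $\Lambda+\sum_jt_j\alpha_j$. This is compatible with tensor products, if the chosen weights are added.

We use the PBW basis of $A$ for the following order: first the negative root vectors, then the $H_{\alpha_i}$ and $D_i$, then $X_\alpha$, and finally the other positive root vectors. Let $A_d$ be the span of the basis monomials of degree at most $d$. For a polynomial $Z$ over $\F_p$ of degree at most $2$ in the $D_i$ with $\alpha_i\neq\alpha$, define
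\[ C=\sum_{\beta\in\Phi^+}d_\beta X_{-\beta}X_\beta+\frac{d_\alpha}{4}(H_\alpha+1)^2+Z\in A_2. \]

\begin{Lemma}\label{lem:casimir}
Let $M$ be a $G$-module with weights in $\Lambda+\Z\Phi$ that is completely reducible as a $G_1$-module. Then $Z$ can be chosen so that $C^p-C$ annihilates $M$.
\end{Lemma}
\begin{proof}
For $\nu=\Lambda+\sum_jt_j\alpha_j$, put $f(\nu)=\frac12\big(|\nu+\rho|^2-|\Lambda+\rho|^2\big)$. This is a quadratic polynomial in the $t_j$ with integer coefficients. The polynomial $f(\nu)-\frac{d_\alpha}{4}\langle\nu+\rho,\alpha^\vee\rangle^2$ has coefficients in $\Z[\frac12]$ and depends only on the projection of $\nu$ to $\alpha^\perp$, so it does not involve the coordinate of $\alpha$. Let $Z$ be its reduction modulo $p$, evaluated at the $D_j$. Then $C$ acts on $M_\nu$ as $\Theta+f(\nu)$, where $\Theta=\sum_{\beta\in\Phi^+}d_\beta X_{-\beta}X_\beta$.

In characteristic zero, the centrality of the Casimir element says that
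\[ [\Theta,X_\gamma]=-X_\gamma\big(d_\gamma H_\gamma+\langle\rho,\gamma\rangle+d_\gamma\big)\qquad\text{for all }\gamma\in\Phi. \]
This is an identity in the Kostant $\Z$-form, so it holds on $M$. The expression in parentheses acts on $M_\nu$ as $f(\nu+\gamma)-f(\nu)$. Hence $C$ is a $G_1$-endomorphism of $M$.

By complete reducibility, $M$ is generated over $G_1$ by the vectors killed by all $X_\beta$ with $\beta\in\Phi^+$. The space of these vectors is spanned by weight vectors, and $C$ acts on each of those by a scalar $f(\nu)\in\F_p$. So $C^p-C$ kills a generating set of $M$.
\end{proof}

\begin{Proposition}\label{prop:degree}
We have $C^p-C\in A_{p+1}$, and the coefficient of $X_{-\alpha}^\ell X_\alpha^\ell$ in $C^p-C$ is $2d_\alpha$.
\end{Proposition}
\begin{proof}
By Jacobson's formula, $(a+b)^p-a^p-b^p$ is a homogeneous Lie polynomial of degree $p$ in $a$ and $b$. As $[A_i,A_j]\subseteq A_{i+j-1}$, it lies in $A_{p+1}$ for $a,b\in A_2$. So $a\mapsto a^p$ is an additive map from $A_2$ to $A/A_{p+1}$. Since $p$ is odd, $A_2$ is additively generated by $k$, by $\hat\g$ and by the squares $x^2$ with $x\in\hat\g$. The map vanishes on these, because $x^p=x^{[p]}$ and $(x^2)^p=(x^{[p]})^2$. This proves the first claim.

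Let $J$ be the left ideal generated by the $X_\beta$ with $\beta\in\Phi^+\setminus\{\alpha\}$. It is spanned by the basis monomials that involve one of these elements. It is stable under right multiplication by $X_{\pm\alpha}$, $H_\alpha$ and the $D_i$, which normalize the span of its generators. Put $c=X_{-\alpha}X_\alpha+\frac14(H_\alpha+1)^2$. Then $C\equiv d_\alpha c+Z$ modulo $J$, and therefore $C^p\equiv(d_\alpha c+Z)^p$. Since $Z$ commutes with $c$ and $Z^p=Z$, we get
\[ C^p-C\equiv d_\alpha(c^p-c)\pmod J. \]

We now recall the classical relation satisfied by $c$. Induction gives
\[ X_{-\alpha}^rX_\alpha^r=\prod_{j=0}^{r-1}\Big(c-\tfrac14(H_\alpha+2j+1)^2\Big). \]
The element $H_\alpha$ commutes with $c$ and satisfies $H_\alpha^p=H_\alpha$. On each of its eigenspaces, $(H_\alpha+2j+1)/2$ runs through $\F_p$ for $0\leq j<p$. So the case $r=p$ reads
\[ 0=\prod_{t\in\F_p}(c-t^2)=c\,\big(c^{(p-1)/2}-1\big)^2=c^p-2c^\ell+c. \]
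Thus $c^p-c=2(c^\ell-c)$. As $2\leq\ell<p$, the coefficient of $X_{-\alpha}^\ell X_\alpha^\ell$ in $c^\ell-c$ is $1$.
\end{proof}

The modules in the next theorem need not be simple.

\begin{Theorem}\label{thm:nilpotent}
Let $V_1$ and $V_2$ be $G$-modules such that $V_1\otimes V_2$ is completely reducible as a $G_1$-module. Then $X_{\alpha_0}^{\ell}$ annihilates $V_1$ or $V_2$.
\end{Theorem}
\begin{proof}
Passing to direct summands, we may assume that the weights of each $V_i$ lie in one coset of $\Z\Phi$. Choose $Z$ as in Lemma~\ref{lem:casimir}, so that $C^p-C$ acts as zero on $V_1\otimes V_2$. We compute the component of this operator of $(T\times T)$-weight $(\ell\alpha,-\ell\alpha)$.

By Proposition~\ref{prop:degree}, only basis monomials $z=z_1\cdots z_d$ with $d\leq2\ell$ occur in $C^p-C$. Such a monomial acts as $\sum_Iz_I\otimes z_{I'}$, where $I$ runs over the subsets of $\{1,\ldots,d\}$, $I'$ is the complement of $I$, and $z_I$ is the ordered product of the $z_i$ with $i\in I$. Since $\alpha$ is long, $\langle\beta,\alpha^\vee\rangle\leq1$ for every weight $\beta\neq\alpha$ of $\hat\g$. So if $z_I$ has weight $\ell\alpha$ then $|I|\geq\ell$, with equality only if $z_I=X_\alpha^\ell$. The same holds for $z_{I'}$ and $-\alpha$. Hence only $z=X_{-\alpha}^\ell X_\alpha^\ell$ contributes, and the component is
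\[ 2d_\alpha\cdot X_\alpha^\ell\otimes X_{-\alpha}^\ell. \]
It follows that $X_\alpha^\ell V_1=0$ or $X_{-\alpha}^\ell V_2=0$. Both $\alpha$ and $-\alpha$ are conjugate to $\alpha_0$.
\end{proof}

To pass to highest weights, we use a well-known fact.

\begin{Lemma}\label{lem:nonzero}
If $\lambda\in X_1$ and $0\leq r\leq\langle\lambda,\alpha_0^\vee\rangle$ then $X_{\alpha_0,r}L(\lambda)\neq0$.
\end{Lemma}
\begin{proof}
This is clear in rank one, so let $n\geq2$. For $r=\langle\lambda,\alpha_0^\vee\rangle$ we have $X_{\alpha_0,r}X_{-\alpha_0,r}v_\lambda=v_\lambda$. It therefore suffices to show that if $X_{\alpha_0,r-1}$ acts as zero, then so does $X_{\alpha_0,r}$. For a root $\beta\neq-\alpha_0$ we have $[X_\beta,X_{\alpha_0,r}]=[X_\beta,X_{\alpha_0}]X_{\alpha_0,r-1}$, which acts as zero. These $X_\beta$ generate $\g$, because $n\geq2$ and $p$ divides no structure constant. So $X_{\alpha_0,r}$ is a nilpotent endomorphism of the simple $G_1$-module $L(\lambda)$, and hence zero.
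\end{proof}

A completely reducible $G$-module is completely reducible over $G_1$. So Theorem~\ref{thm:A} is the case $m=2$ of the following statement.

\begin{Corollary}\label{cor:bound}
Let $\lambda_1,\ldots,\lambda_m\in X_1$, and suppose that $\bigotimes_jL(\lambda_j)$ is completely reducible as a $G_1$-module. Then for every subset $I\subseteq\{1,\ldots,m\}$,
\[ \min\Big\{\sum_{j\in I}\langle\lambda_j,\alpha_0^\vee\rangle,\ \sum_{j\notin I}\langle\lambda_j,\alpha_0^\vee\rangle\Big\}\leq\frac{p-1}{2}. \]
In particular, at most $p$ of the $\lambda_j$ are non-zero, whatever the rank of $G$.
\end{Corollary}
\begin{proof}
On $\bigotimes_{j\in I}L(\lambda_j)$, the element $X_{\alpha_0}^\ell/\ell!$ acts as the sum of the operators $\bigotimes_jX_{\alpha_0,r_j}$ with $\sum_jr_j=\ell$. These have distinct weights for $T^I$. By Lemma~\ref{lem:nonzero}, the sum is non-zero if $\sum_{j\in I}\langle\lambda_j,\alpha_0^\vee\rangle\geq\ell$. The same holds for the complement of $I$, so the inequality follows from Theorem~\ref{thm:nilpotent}. If $2\ell=p+1$ of the weights were non-zero, we could put $\ell$ of them on each side.
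\end{proof}

\begin{Corollary}\label{cor:alcove}
Suppose that $\Phi$ is simply laced and that $p\geq2h-3$ is odd. If $\lambda,\mu\in X_1$ and $L(\lambda)\otimes L(\mu)$ is completely reducible, then $\lambda$ or $\mu$ lies in the closure of the fundamental alcove.
\end{Corollary}
\begin{proof}
We have $\langle\rho,\alpha_0^\vee\rangle=h-1$ and $(p-1)/2+h-1\leq p$.
\end{proof}

\begin{Remark}\label{rem:sharp}
\begin{enumerate}
\item In type $\mathrm{A}_n$, take $\lambda=\mu=\frac{p-1}{2}\omega_1$. Then $L(\lambda)\otimes L(\mu)$ is a polynomial representation of degree less than $p$, so it is completely reducible. Thus the bound in Theorem~\ref{thm:A} is attained, and Corollary~\ref{cor:alcove} fails in type $\mathrm{A}_n$ for every odd $p<2h-3$.
\item If $G$ is not of type $\mathrm{G}_2$ and $p\geq h$, take $\lambda=\mu=a\alpha_0$ with $a=\lfloor(p-h+1)/4\rfloor$. Then $\lambda+\mu$ lies in the closure of the fundamental alcove, so $L(\lambda)\otimes L(\mu)$ is completely reducible by the linkage principle. Here $\langle\lambda,\alpha_0^\vee\rangle=2a\geq(p-h-2)/2$.
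\item The conclusion of Theorem~\ref{thm:A} fails for $L(\omega_1)\otimes L(\omega_2)\cong k\oplus L(\rho)$ in type $\mathrm{A}_2$ with $p=2$. It also fails for the simple module $L(2\omega_1)\otimes L(\omega_2)$ in type $\mathrm{G}_2$ with $p=3$.
\end{enumerate}
\end{Remark}

\section{Maximal vectors in tensor products}\label{sec:maximal}

From now on, $p$ is arbitrary. In this section,
\[ M=L(\lambda_1)\otimes\cdots\otimes L(\lambda_m)\quad\text{with }\lambda_1,\ldots,\lambda_m\in Y,\qquad\text{and}\qquad\Lambda=\lambda_1+\cdots+\lambda_m. \]

\begin{Lemma}\label{lem:sl2}
Let $0\leq a_1,\ldots,a_m<p$ and $a=\sum_ja_j$. Suppose that $b=a$, or that $b\equiv a\pmod 2$ and $p-2\leq b\leq a$. Then the $\SL_2(k)$-module $\bigotimes_jL(a_j)$ has a maximal vector $x$ of weight $b$ such that $X_{-\alpha}^{p-1}x\neq0$ if $b\geq p-1$. Here $\alpha$ is the positive root.
\end{Lemma}
\begin{proof}
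Realize $L(a_j)$ as the space of forms of degree $a_j$ in variables $x_j,y_j$. Consider maximal vectors $x=D\cdot\prod_jx_j^{b_j}$, where $D$ is a product of determinants $x_iy_j-x_jy_i$. Start with $D=1$ and $b_j=a_j$. As long as $\sum_jb_j\geq p$, two of the $b_j$ are positive, and replacing a factor $x_ix_j$ by a determinant lowers the weight by $2$. This produces all the required weights. Finally, $X_{-\alpha,p-1}x$ is the coefficient of $t^{p-1}$ in $D\cdot\prod_j(x_j+ty_j)^{b_j}$. As all $b_j<p$, it is non-zero if $\sum_jb_j\geq p-1$.
\end{proof}

\begin{Lemma}\label{lem:top}
Suppose that $m=2$ or that $p$ is odd. If $M$ is completely reducible as a $K$-module then $\Lambda\in Y$.
\end{Lemma}
\begin{proof}
Otherwise $a=\langle\Lambda,\alpha^\vee\rangle\geq p$ for some $\alpha\in\Delta\cap\Psi$. Let $x\in M$ be a maximal vector with $X_{-\alpha}^{p-1}x\neq0$. By Lemma~\ref{lem:K}, its components in the simple $K$-summands of $M$ are multiples of vectors $v_\nu$ with $\nu\in Y$. One of the non-zero components has $\langle\nu,\alpha^\vee\rangle=p-1$, so $H_\alpha x=-x$.

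Apply this to the vectors given by Lemma~\ref{lem:sl2} in the truncation of $M$ to $L_{\{\alpha\}}$. Taking $b=a$ gives $a\equiv-1\pmod p$. So $a\geq2p-1$, which forces $m\geq3$, and $p$ is odd. Now $b=a-2$ gives $a-2\equiv-1\pmod p$, a contradiction.
\end{proof}

The next lemma is a variant of \cite[Theorem B]{BKsocle}, adapted to cover small primes.

\begin{Lemma}\label{lem:socle}
If $p=2$, suppose that $G$ is not of type $\mathrm{A}_1$ or $\mathrm{B}_n$ with $n\geq2$. Let $\delta\in Y$. Then every simple $G$-submodule of $\n^*\otimes L(\delta)$ has the form $L(\nu)$ with $\nu\in Y$ and $\nu-\delta\in\Psi\cup\{0\}$.
\end{Lemma}
\begin{proof}
Let $z\in\n^*\otimes L(\delta)$ be a non-zero weight vector killed by all $X_\beta$ with $\beta\in\Psi^+$. Write $z=\sum_if_i\otimes w_i$ with non-zero weight vectors $w_i$ and linearly independent weight vectors $f_i$. Any $w_i$ of maximal weight is again killed by these $X_\beta$, so it has weight $\delta$ by Lemma~\ref{lem:K}. Thus the weight of $z$ lies in $\delta+(\Psi\cup\{0\})$.

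Write the given simple submodule as $L(\nu)\otimes E^\pi$ with $\nu\in Y$ and $E$ simple. Taking $z\in v_\nu\otimes E^\pi$, we see that
\[ \xi+\nu-\delta\in\Psi\cup\{0\}\qquad\text{for every weight $\xi$ of $E^\pi$}. \]
It remains to show that $E$ is trivial. Suppose not, and let $\beta$ be any root of maximal length in $\Psi$. The weights of $E^\pi$ span $X\otimes\mathbb{R}$, so one of them has $\langle\xi,\beta^\vee\rangle\neq0$. This number is divisible by $p$, since $H_\beta\in\n$. The weights $\xi+\nu-\delta$ and $s_\beta\xi+\nu-\delta$ have length at most $|\beta|$, and they differ by a non-zero multiple of $p\beta$. So $p=2$, and they are $\beta$ and $-\beta$ in some order. Adding them shows that $\nu-\delta$ is orthogonal to $\beta$.

As this holds for all such $\beta$, we get $\nu=\delta$ and $\xi=\pm\beta$. Hence $\langle\beta,\gamma^\vee\rangle$ is even for all $\gamma\in\Psi$. But outside the excluded types, the roots of maximal length in $\Psi$ contain a system of type $\mathrm{A}_2$, a contradiction.
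\end{proof}

The raising argument in the second half of the next proof is that of \cite[Section 3]{Gruber}. The new point is the bound on the weights of $N$.

\begin{Proposition}\label{prop:obstruction}
Suppose that $\Lambda\in Y$ and that $M$ is not basic. Then there are a subquotient $N$ of $M$ and a submodule $L(\nu)\subseteq N$ with $\nu\in Y$, such that:
\begin{enumerate}
\item every weight $\eta$ of $N$ satisfies $\eta-\nu<\psi$;
\item $L(\nu)$ is not a direct summand of $N$ as a $K$-module.
\end{enumerate}
\end{Proposition}
\begin{proof}
We first show that, given (1), it suffices to prove (2) with $G$ in place of $K$. Write $\Hom_K(N,L(\nu))^*=E^\pi$. Evaluation is a surjective $G$-homomorphism $N\to L(\nu)\otimes E^\pi$. So every composition factor $L(\gamma)$ of $E$ has $\pi^*\gamma<\psi$, and $\gamma=0$ by Remark~\ref{rem:belowpsi}. Hence $G'$ acts trivially on $E$, and $\Hom_K(N,L(\nu))=\Hom_G(N,L(\nu))$.

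In the cases excluded in Lemma~\ref{lem:socle}, the set $Y$ has only one non-zero element, and $\Lambda\in Y$ forces $M=L(\Lambda)$. So these cases do not occur. Write $M=M^\circ\oplus M'$, where $M^\circ$ is basic of maximal dimension. Let $\eta$ be a maximal weight of $M'$, choose $0\neq v\in M'_\eta$, and let $V$ be the $G$-submodule generated by $v$. It is a quotient of $\Delta(\eta)$.

Suppose that $\eta\in Y$. By maximality of $\eta$, there is a $G$-homomorphism $\varphi\colon M'\to\nabla(\eta)$ with $\varphi(v)\neq0$. If both $V$ and $\varphi(M')$ were simple then $V$ would be a direct summand of $M'$, contrary to the choice of $M^\circ$. So $\varphi(M')$ or the contravariant dual of $V$ is a non-simple submodule $N$ of $\nabla(\eta)$. Both are quotients of $M$, and we can take $\nu=\eta$.

Suppose that $\eta\notin Y$. For $x\in\n$, let $x^{(j)}$ denote the action of $x$ on the $j$-th factor of $M$ alone. As $\eta\neq\Lambda$, Lemma~\ref{lem:K} gives $j$ and $\beta\in\Psi^+$ with $w=X_\beta^{(j)}v\neq0$. Fix $j$, and take $\beta$ maximal with this property. For $u\in U$, the element $\mathrm{Ad}(u)X_\beta-X_\beta$ is a combination of the $X_\gamma$ with $\beta<\gamma\in\Psi$. Hence
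\[ uw=(\mathrm{Ad}(u)X_\beta)^{(j)}uv=w. \]
So $w$ is a maximal vector of weight $\delta=\eta+\beta$. It lies in $M^\circ$, because $\delta$ is not a weight of $M'$. Therefore $\delta\in Y$, and there is a $G$-homomorphism $\varphi\colon M\to L(\delta)$ with $\varphi(w)\neq0$.

The map $x\otimes y\mapsto\varphi(x^{(j)}y)$ is a non-zero $G$-homomorphism $\n\otimes V\to L(\delta)$. Let $N$ be the image of the corresponding map $V\to\n^*\otimes L(\delta)$, and let $L(\nu)$ be a simple submodule of $N$. By Lemma~\ref{lem:socle}, $\nu\in Y$ and $\delta\leq\nu+\psi$. All weights of $N$ are at most $\eta$, and $\eta<\delta$, so (1) holds. Finally, $N$ has simple head $L(\eta)$ with $\eta\neq\nu$, so $L(\nu)$ is not a direct summand of the $G$-module $N$.
\end{proof}

Lemma~\ref{lem:top} and Proposition~\ref{prop:obstruction} together give the following.

\begin{Corollary}\label{cor:K}
Suppose that $m=2$ or that $p$ is odd. If $M$ is completely reducible as a $K$-module then $M$ is basic.
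\end{Corollary}

\section{Complete reducibility over finite groups}\label{sec:finite}

\noindent\textbf{Hypothesis.} In this section and the next, $M=\bigotimes_{j=1}^mL(\lambda_j)$ with $\lambda_j\in X_\sigma$ is completely reducible as a module for $\Gamma=G^\sigma$, and either $m=2$ or $p$ is odd.
\medskip

Our aim is to show that all layers of $M$ are basic.

\subsection{Lifting a splitting}

Call $\theta\in X$ \emph{$\sigma$-small} if there is no non-zero $\gamma\in X^+$ with $\sigma^*\gamma-\gamma\leq\theta$.

\begin{Lemma}\label{lem:lift}
Let $N$ be a $G$-module with a submodule $L(\nu)$, where $\nu\in Y$, such that $\eta-\nu$ is $\sigma$-small for every weight $\eta$ of $N$. Let $\kappa\in X_\sigma$ with $\kappa^0=0$. If $N\otimes L(\kappa)$ is completely reducible over $\Gamma$, then $L(\nu)$ is a direct summand of $N$ as a $K$-module.
\end{Lemma}
\begin{proof}
Put $N'=N\otimes L(\kappa)$ and $L=L(\nu)\otimes L(\kappa)\cong L(\nu+\kappa)$, and note that $\nu+\kappa\in X_\sigma$. We have $\Hom_\Gamma(N',L)\cong\Hom_G(N',L\otimes\ind_\Gamma^Gk)$, so Theorem~\ref{thm:filtration} gives
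\[ \dim\Hom_\Gamma(N',L)\leq\sum_{\gamma\in X^+}\dim\Hom_G\big(N'\otimes\Delta(\gamma),\,L\otimes\nabla(\gamma)^\sigma\big). \]
By repeated use of Lemma~\ref{lem:K}(2), the socle of $L\otimes\nabla(\gamma)^\sigma$ is $L(\nu+\kappa+\sigma^*\gamma)$. So the term for $\gamma$ vanishes unless $\nu+\kappa+\sigma^*\gamma\leq\eta+\kappa+\gamma$ for some weight $\eta$ of $N$, and this forces $\gamma=0$. Thus $\Hom_\Gamma(N',L)=\Hom_G(N',L)$.

It follows that the inclusion of $L$ in $N'$ has a $G$-linear retraction $\varphi$. Choose a linear form $f$ on $L(\kappa)$ with $f(v_\kappa)=1$. Since $K$ acts trivially on $L(\kappa)$, the map $x\mapsto(1\otimes f)\varphi(x\otimes v_\kappa)$ is a $K$-linear retraction of $N$ onto $L(\nu)$.
\end{proof}

The map $\sigma^*$ multiplies all lengths by a constant $q$, which is $p^{s/2}$ for the Suzuki and Ree groups. Dominant weights $\xi\leq\xi'$ satisfy $|\xi|\leq|\xi'|$. So for $\gamma,\zeta\in X^+$,
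\begin{equation}\label{eq:norm}
\sigma^*\gamma-\gamma\leq\zeta\qquad\text{implies}\qquad(q-1)|\gamma|\leq|\zeta|.
\end{equation}

\begin{Lemma}\label{lem:small}
Every $\theta<\psi$ is $\sigma$-small, unless $\Gamma$ is one of the groups
\begin{equation}\label{eq:five}
\SU_3(2),\qquad\mathrm{G}_2(2),\qquad{}^2\mathrm{B}_2(2),\qquad{}^2\mathrm{F}_4(2),\qquad{}^2\mathrm{G}_2(3).
\end{equation}
\end{Lemma}
\begin{proof}
Suppose that $\sigma^*\gamma-\gamma<\psi$ with $0\neq\gamma\in X^+$. If $\sigma$ is a power of $F$, then $(q-1)\gamma<\psi$. By Remark~\ref{rem:belowpsi}, $q=2$ and $\Psi=\Phi$ has two root lengths. So $\Gamma=\mathrm{G}_2(2)$.

For the Suzuki and Ree groups we have $|\psi|\leq\sqrt2\,|\gamma|$. So \eqref{eq:norm} gives $p^{s/2}\leq1+\sqrt2$, and $s=1$ because $s$ is odd.

In the remaining case, $\Phi$ is simply laced, $\psi=\alpha_0$ and $\sigma^*=q\tau$ for a non-trivial diagram automorphism $\tau$. Pairing the inequality with the dominant weight $\tau\gamma$ gives
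\[ |\gamma|^2\leq q|\gamma|^2-\langle\gamma,\tau\gamma\rangle\leq\langle\alpha_0,\gamma\rangle. \]
If $\langle\alpha_0,\gamma\rangle\geq2$, then the Cauchy--Schwarz inequality forces $\gamma=\alpha_0$, and $(q-1)\alpha_0<\alpha_0$ is false. So $\langle\alpha_0,\gamma\rangle=1$ and $|\gamma|\leq1$. If $|\gamma|=1$, then $q=2$ and $\tau\gamma=\gamma$, so $\gamma<\alpha_0$, contrary to Remark~\ref{rem:belowpsi}. The only non-zero dominant weights of length less than $1$ are $\omega_1$ and $\omega_n$ in type $\mathrm{A}_n$. For these the inequality reads $(qn-1)/(n+1)\leq1$, with $n\geq2$. Hence $q=n=2$.
\end{proof}

\subsection{Excluding carries}

To apply Proposition~\ref{prop:obstruction}, we must know that $M$ is carry-free. We prove this first for the groups of twisted rank one. Note that $\St\otimes\St$ is not completely reducible over $\Gamma$, as it is projective and has a trivial submodule. The first step of the next proof compares a group algebra with a restricted enveloping algebra, in the spirit of \cite{Quillen}.

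\begin{Lemma}\label{lem:carryA}
If $\Gamma$ is $\SL_2(q)$ or $\SU_3(q)$ then $M$ is carry-free.
\end{Lemma}
\begin{proof}
Let $q=p^r$. Put $t=r$ for $\SL_2(q)$ and $t=2r$ for $\SU_3(q)$, and let $Q=p^t$. Embed $\Gamma$ in the product $\tilde G$ of $r$ copies of $G$ by $g\mapsto(F^i(g))_{0\leq i<r}$. The simple $\Gamma$-modules are the restrictions of the $p$-restricted simple $\tilde G$-modules, and we regard $M$ as the outer tensor product of its layers. Number the simple roots $\beta_0,\ldots,\beta_{t-1}$ of $\tilde G$ so that $\beta_i$ is the root $\alpha_1$ of the $i$-th factor and, in the unitary case, $\beta_{r+i}$ is its root $\alpha_2$.

We have $T^\sigma\cong\F_Q^\times$, and the weight of $\tilde G$ with coordinates $b_0,\ldots,b_{t-1}$ restricts to the character $z\mapsto z^b$, where $b=\sum_eb_ep^e$. For a maximal vector $x\in M$ of this weight, let $a(x)\in\{1,\ldots,Q-1\}$ be congruent to $b$ modulo $Q-1$. Let $a_0(x),\ldots,a_{t-1}(x)$ be its digits in base $p$.
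\smallskip

\emph{Step 1: If $X_{-\beta_e}^{p-1}x\neq0$ then $a_e(x)=p-1$.}

Suppose that $a_e(x)<p-1$. Then $a(x)\neq Q-1$, so only one $p$-restricted weight $\nu$ affords the same character of $T^\sigma$ as $x$, and its coordinates are the digits of $a(x)$. The components of $x$ in the simple $\Gamma$-summands of $M$ are fixed by $U^\sigma$. By Theorem~\ref{thm:smith}, there is a $\Gamma$-homomorphism $L(\nu)\to M$ with $v_\nu\mapsto x$.

Let $I$ be the augmentation ideal of the group algebra of $(U^-)^\sigma$. An element $u\in(U^-)^\sigma$ acts on $\tilde G$-modules as
\[ 1+\sum_{f=0}^{t-1}z(u)^{p^f}X_{-\beta_f}+(\text{terms that lower the height by at least }2), \]
where $z\colon(U^-)^\sigma\to\F_Q$ is surjective. The functions $z^{p^f}$ are linearly independent. So there are elements $y_f\in I$ that act as $X_{-\beta_f}$ plus terms that lower the height by at least $2$.

The module $L(\nu)$ is spanned by monomials in the $X_{-\beta_f}$ applied to $v_\nu$. By descending induction on $d$, it follows that $I^dv_\nu$ contains all weight spaces lying at least $d$ below $\nu$ in height. As $X_{-\beta_e}^{p-1}v_\nu=0$, we get $y_e^{p-1}v_\nu\in I^pv_\nu$, and hence $y_e^{p-1}x\in I^px$. Comparing the components lying $p-1$ below $x$ in height gives $X_{-\beta_e}^{p-1}x=0$.
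\smallskip

Call $x$ \emph{admissible} if $X_{-\beta_e}^{p-1}x\neq0$ whenever $b_e\geq p-1$.
\smallskip

\emph{Step 2: If $x$ is admissible and $p\leq\max_eb_e\leq2p-2$, then $b_e=2p-2$ for all $e$.}

We have $0<b\leq2(Q-1)$, so $b+c_0=a(x)+c_0Q$ for some $c_0\in\{0,1\}$. Hence there are carries $c_e\in\{0,1\}$, indexed modulo $t$, with
\[ b_e+c_e=a_e(x)+pc_{e+1}. \]
At least one carry equals $1$. If $c_{e+1}=1$ then $b_e\geq p-1$, so $a_e(x)=p-1$ by Step 1. This forces $b_e=2p-2$ and $c_e=1$, and the claim follows by going round the cycle.
\smallskip

\emph{Step 3: Conclusion.}

Let $v$ be the highest weight vector of $M$, and let $\Lambda_0,\ldots,\Lambda_{t-1}$ be the coordinates of its weight. It is admissible by Lemma~\ref{lem:sl2}. Suppose that some $\Lambda_e\geq p$. Twisting by $F$ permutes the coordinates cyclically, so we may assume that $\Lambda_0$ is the largest. If $m=2$ then Step 2 gives $M=\St\otimes\St$, a contradiction. So let $p$ be odd.

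For $\SL_2(q)$, apply Lemma~\ref{lem:sl2} to each layer. This gives an admissible vector with $b_0\in\{p,p+1\}$ and $b_e<p$ for $e\neq0$. By Step 2, $q=3$ and $b_0=4$. So $\Lambda_0\geq4$ is even. Since $\St=L(2)$ is a submodule of both $L(1)\otimes L(1)$ and $L(2)\otimes L(2)$, the module $M$ contains $\St\otimes\St$, a contradiction.

For $\SU_3(q)$, Step 2 excludes $\Lambda_0=p$, so $\Lambda_0-2\geq p-1$. Lemma~\ref{lem:sl2} and truncation give a maximal vector $w$, whose weight is that of $v$ minus $\beta_0$, with $X_{-\beta_0}^{p-1}w\neq0$. By Step 1, $a(v)\equiv a(w)\equiv-1\pmod p$. But $a(w)-a(v)$ is $q-2$ or $q-2-(q^2-1)$, and neither is divisible by $p$.
\end{proof}

\begin{Lemma}\label{lem:carrySR}
If $\Gamma$ is ${}^2\mathrm{B}_2(2^s)$ or ${}^2\mathrm{G}_2(3^s)$ then $M$ is carry-free.
\end{Lemma}
\begin{proof}
Here $Y=\{0,\omega,\ldots,(p-1)\omega\}$, where $\omega$ is the shorter fundamental weight. All simple modules are self-dual, and $S=L((p-1)\omega)$ has dimension $4$ or $27$. In type $\mathrm{G}_2$, put $E=L(\omega)\cong\n$, which has dimension $7$ and symmetric square $k\oplus S$. By adjunction, $E$ embeds in $S\otimes E$. It also embeds in $E\otimes E$ and in $S\otimes S$, because $\n$ acts non-trivially on $E$ and on $S$. In type $\mathrm{B}_2$, recall that $m=2$.

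It follows that every layer of $M$ has a basic simple submodule. It also follows that a layer whose highest weight is not in $Y$ has a submodule $N=S\otimes S'$, where $S'=S$ or, in type $\mathrm{G}_2$, $S'=E$. Suppose that there is such a layer. By Remark~\ref{rem:rotate}, we may assume that it is $M_0$. Then $M$ contains $N\otimes L(\kappa)$ for some $\kappa\in X_\sigma$ with $\kappa^0=0$. Moreover, $N$ has a submodule $L(\nu)$ isomorphic to $k$ or $E$, whose dimension is prime to $p$.

If $s=1$, then $\kappa=0$ and $S=\St$. So $N$ is projective over $\Gamma$ while $L(\nu)$ is not, a contradiction.

Let $s\geq3$. Every weight $\eta$ of $N$ has $\eta-\nu\leq2(p-1)\omega$, and we claim that $2(p-1)\omega$ is $\sigma$-small. Otherwise \eqref{eq:norm} gives $(p^{3/2}-1)|\gamma|\leq2(p-1)|\omega|$ for a non-zero $\gamma\in X^+$ with $\sigma^*\gamma-\gamma\in\Z\Phi$. This is impossible for $p=3$. For $p=2$ it forces $\gamma=\omega$, but $\sigma^*\omega-\omega\notin\Z\Phi$.

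By Lemma~\ref{lem:lift}, there is a $K$-linear projection of $S\otimes S'$ onto $L(\nu)$. We finish with the trace argument of \cite{BensonCarlson}. The projection has trace $\dim L(\nu)\neq0$ in $k$. Its partial trace over $S'$ has the same trace and is a $K$-endomorphism of $S$, hence a scalar. This is impossible, as $p$ divides $\dim S$.
\end{proof}

\begin{Proposition}\label{prop:carry}
For every $G$ and $\sigma$, the module $M$ is carry-free.
\end{Proposition}
\begin{proof}
Let $J\subseteq\Delta$ be an orbit of the permutation induced by $\sigma$, and let $R$ be the unipotent radical of $L_JTU$. By Theorem~\ref{thm:smith} and Clifford's theorem, the $R^\sigma$-fixed points of $M$ are completely reducible over $L_J^\sigma$. Hence so is the truncation of $M$ to $L_J$.

If $L_J$ is simple, then $L_J^\sigma$ is one of the groups in Lemmas~\ref{lem:carryA} and~\ref{lem:carrySR}. Otherwise $L_J$ is a product of groups $\SL_2(k)$ permuted transitively by $\sigma$, and $L_J^\sigma\cong\SL_2(Q)$ for some power $Q$ of $p$. For $\lambda\in X_\sigma$, the truncation of $L(\lambda)$ then restricts to the simple $\SL_2(Q)$-module whose highest weight is obtained by concatenating the digit strings of the numbers $\langle\lambda,\alpha^\vee\rangle$ with $\alpha\in J$. The lengths of these strings depend only on $\sigma$. In every case, the two lemmas show that no carry occurs at any $\alpha\in J$.
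\end{proof}

\begin{Theorem}\label{thm:finite}
If $\Gamma$ is not one of the groups in \eqref{eq:five}, then all layers of $M$ are basic.
\end{Theorem}
\begin{proof}
By Remark~\ref{rem:rotate}, it suffices to consider $M_0$. By Proposition~\ref{prop:carry}, the highest weight $\Lambda^i$ of $M_i$ lies in $Y(G^i)$ for all $i$. So $\kappa=\sum_{i\geq1}\pi_i^*\Lambda^i$ lies in $X_\sigma$ and has $\kappa^0=0$, and $M_0\otimes L(\kappa)$ is a subquotient of $M$.

If $M_0$ is not basic, take $L(\nu)\subseteq N$ as in Proposition~\ref{prop:obstruction}. Then $N\otimes L(\kappa)$ is a subquotient of $M$, so it is completely reducible over $\Gamma$. By Lemmas~\ref{lem:small} and~\ref{lem:lift}, $L(\nu)$ is a direct summand of the $K$-module $N$, a contradiction.
\end{proof}

\section{Results for the five small groups}\label{sec:small}

\begin{Proposition}\label{prop:five}
If $\Gamma$ is one of the groups in \eqref{eq:five}, then all layers of $M$ are basic.
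\end{Proposition}
\begin{proof}
In each case $s=1$, so $M=M_0$, and $\sum_j\lambda_j\in Y$ by Proposition~\ref{prop:carry}. We may discard trivial factors and assume that at least two factors remain. This leaves no module for ${}^2\mathrm{B}_2(2)$, and one module for each of the other groups. For $\SU_3(2)$ it is $L(\omega_1)\otimes L(\omega_2)\cong k\oplus L(\rho)$, which is basic. We show that the other three are not completely reducible over $\Gamma$.

For $\mathrm{G}_2(2)$, we have $M=L(\omega_1)\otimes L(\omega_2)$. The factors are self-dual, simple and non-isomorphic over $\Gamma$, so $M^\Gamma=0$, and it is enough to find a trivial composition factor. The weights of $L(\omega_1)$ are the six short roots, and $L(\omega_2)\cong\g$. The dominant weights $\rho,2\omega_1,\omega_2,\omega_1,0$ therefore have multiplicities $1,3,2,6,6$ in $M$. Their multiplicities in $L(\rho)=\Delta(\rho)$ are $1,2,2,4,4$. So the other $G$-composition factors of $M$ are $L(2\omega_1)$, two copies of $L(\omega_1)$ and two copies of $k$.

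For ${}^2\mathrm{F}_4(2)$, we have $M=L(\omega_3)\otimes L(\omega_4)$, and again $M^\Gamma=0$. The truncation of $M$ to the Levi subgroup of type $\mathrm{C}_3$ is $\n'\otimes E$, where $E$ is the natural module and $\n'$ is the simple $14$-dimensional ideal generated by the short root vectors. The action of $\n'$ makes $E$ a quotient of $\n'\otimes E$. So $M$ has a composition factor of highest weight
\[ \omega_3+\omega_4-(\alpha_2+2\alpha_3+\alpha_4)=\omega_1+\omega_4. \]
The module $L(\omega_1+\omega_4)\cong L(\omega_4)\otimes L(\omega_4)^\pi$ restricts to $\Gamma$ as $L(\omega_4)\otimes L(\omega_4)$. Hence $M$ has a trivial $\Gamma$-composition factor.

For ${}^2\mathrm{G}_2(3)$, we have $M=L(\omega_1)\otimes L(\omega_1)$. Let $u\in\Gamma$ be a regular unipotent element, and write $J_i$ for a Jordan block of size $i$. The seven weight spaces of $L(\omega_1)=\Delta(\omega_1)$ form a chain, each being mapped onto the next by a simple root vector. So $u$ acts as $J_7$, and it has order $9$. Over $\langle u\rangle$, the module $J_7$ is the syzygy of $J_2$, and the syzygy operator has period $2$. Thus $M\cong(J_2\otimes J_2)\oplus J_9^{\oplus5}$ as a $\langle u\rangle$-module. But the simple $\Gamma$-modules have dimensions $1$, $7$ and $27$, so $u$ has at most three blocks $J_9$ on a completely reducible module of dimension $49$.
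\end{proof}

\section{The reduction theorem}\label{sec:reduction}

\begin{Theorem}\label{thm:reduction}
Let $M=\bigotimes_{j=1}^mL(\lambda_j)$ with $\lambda_j\in X^+$, and suppose that $m=2$ or that $p$ is odd. Choose $s$ such that the layers $M_i$ with $i\geq s$ are trivial, and let $H$ be $G$ or $\ker\pi_s$. Then $M$ is completely reducible over $H$ if and only if all layers of $M$ are basic. In that case, $M$ is a direct sum of modules $L(\delta)$ with $\delta^i=0$ for $i\geq s$.
\end{Theorem}
\begin{proof}
If all layers are basic, then $M$ is a direct sum of the stated form by \eqref{eq:steinberg} and \eqref{eq:layers}. The summands are simple over $H$ by Lemma~\ref{lem:K}.

For the converse we use induction on $s$, the case $s=0$ being trivial. Write $M\cong M_0\otimes(M')^\pi$, where $M'$ is the tensor product of simple $G'$-modules with layers $M_1,M_2,\ldots$. By \eqref{eq:steinberg}, simple $G$-modules are completely reducible over $K$, and hence so are all $H$-composition factors of $M$. If $M$ is completely reducible over $H$, it is therefore completely reducible over $K$. The same then holds for $M_0$, so $M_0$ is basic by Corollary~\ref{cor:K}.

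Now $M$ has a direct summand $L(\nu)\otimes(M')^\pi$ with $\nu\in Y$. By Lemma~\ref{lem:K}(2), $M'$ is completely reducible over $H/K$, and its layers are basic by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:reduction}, each of (1) and (2) holds if and only if all layers of $M$ are basic. In that case $M$ is a direct sum of modules $L(\delta)$ with $\delta\in X_\sigma$. Distinct weights in $X_\sigma$ give non-isomorphic simple modules for $G_\sigma$ and for $G^\sigma$, which yields (3) and the final assertion. Conversely, (3) implies that all layers are basic, by Theorem~\ref{thm:finite} and Proposition~\ref{prop:five}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $M=\bigotimes_jL(\lambda_j)$. Apart from trivial layers, $\bigotimes_jL(\lambda_{j,i})$ has the layers $M_{2i}$ and $M_{2i+1}$ if $(G,p)$ is special, and the single layer $M_i$ otherwise. Now apply Theorem~\ref{thm:reduction} to $M$ and to each of these modules.
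\end{proof}

\begin{Remark}\label{rem:many}
\begin{enumerate}
\item Let $G=\SL_2(k)$ and $p=2$. Then $L(1)^{\otimes3}\cong L(3)\oplus L(1)^{\oplus2}$ is completely reducible over $G$. It is not completely reducible over $\SL_2(2)$, where $L(3)$ restricts to $\St\otimes\St$. Also, $L(1)\otimes L(1)\otimes L(3)$ has the direct summand $L(1)\otimes(L(1)\otimes L(1))^\pi$, which is not completely reducible. So Theorems~\ref{thm:B} and~\ref{thm:C} both fail for $p=2$ and $m=3$.
\item Let $G$ be of type $\mathrm{B}_2$ with $p=5$, and let $L=L(\omega_1)=\nabla(\omega_1)$, of dimension $5$. Then $L\otimes L$ is not completely reducible, because its trivial submodule is not a direct summand. The sections of a good filtration of $L^{\otimes3}$ have highest weights $3\omega_1$, $\omega_1+2\omega_2$, $2\omega_2$ and $\omega_1$, which lie in four different linkage classes. So each block component of $L^{\otimes3}$ is a direct sum of copies of one induced module, which is simple by contravariant duality. Thus $L^{\otimes3}$ is completely reducible.
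\end{enumerate}
\end{Remark}

\end{document}
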